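\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\slo}{|\partial \phi|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Curves of maximal slope for definable energies]{Curves of maximal slope without\\ lower semicontinuity of the slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical existence theory for curves of maximal slope asks the local slope of the energy to be lower semicontinuous. We remove this assumption for all lower semicontinuous energies on $\Rz^n$ which are bounded below and definable in an arbitrary o-minimal structure. We also show that the usual minimizing-movements schemes may miss these curves, already for an energy which is locally the minimum of two polynomials. This disproves a conjecture by Drusvyatskiy, Ioffe, \& Lewis. For locally Lipschitz energies, the conjecture becomes true after a generic smooth perturbation.
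\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Curves of maximal slope were introduced in \cite{DMT} to describe steepest descent for nonsmooth energies. Their theory, as developed by Ambrosio, Gigli, \& Savar\'e \cite{AGS}, underlies the variational treatment of diffusion equations in Wasserstein spaces \cite{JKO} and provides a continuous-time model for descent methods in optimization \cite{DIL}.

Already in $\Rz^n$, this theory does not apply to many simple energies. Consider the doubly nonlinear inclusion
\begin{equation}\label{eq:ode}
|u'|^{p-2}u'+\partial\phi(u)\ni 0,\qquad u(0)=u^0,
\end{equation}
where $p>1$ and $\partial\phi$ is the Fr\'echet subdifferential. Its metric counterpart is De Giorgi's energy-dissipation identity
\begin{equation}\label{eq:ede}
\phi(u(t))+\frac1p\int_0^t|u'|^p\dd s+\frac1q\int_0^t\slo^q(u)\dd s=\phi(u^0),
\end{equation}
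where $q=p/(p-1)$ and $\slo$ is the local slope. Solutions are usually found by passing to the lower limit in an approximate version of \eqref{eq:ede}. This is the case for the Euler scheme \cite{AGS}, for the scheme by Stefanelli \cite{Stefanelli}, which minimizes a discrete version of \eqref{eq:ede}, and for elliptic regularization \cite{GQ}.

The limit passage needs $\slo$ to be lower semicontinuous. This holds for semiconvex energies and fails at the simplest concave kink. For
\begin{equation}\label{eq:ridge}
\phi(x,y)=-x+\min\{y,0\},
\end{equation}
the curves $t\mapsto(t,\eps)$ fulfill \eqref{eq:ede} for all $\eps>0$. Their limit descends at rate $1$ along a ridge where the slope is $\sqrt2$. The customary remedy is to replace $\slo$ by its lower semicontinuous envelope, that is, to accept the ridge as a solution. This leaves open whether the original problem can be solved.

Drusvyatskiy, Ioffe, \& Lewis addressed this point for semialgebraic energies. They built solutions of the relaxed problem by projecting onto successive sublevels, and conjectured that in the semialgebraic case their construction always gives a true curve of steepest descent \cite[Rem.~3.8]{DIL}.

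In this paper we prove that true curves of maximal slope exist, from every initial datum and for all $p>1$, whenever $\phi\geq 0$ is lower semicontinuous and definable in an o-minimal structure, see Theorem \ref{thm:exist}. No convexity, continuity, or subdifferential regularity is assumed. The structure is arbitrary, so that $\phi$ may be built from polynomials, exponentials, logarithms, and restricted analytic functions by composing, taking maxima and minima, minimizing over auxiliary variables, and imposing constraints. Discrete entropies, multiwell energies, rank constraints, and losses of ReLU networks are all covered. As in the convex theory \cite{Brezis}, the energy decreases at the maximal rate at {\it every} time.

On the other hand, the conjecture itself is false. In Theorem \ref{thm:fail} we give semialgebraic energies in the plane for which the projection scheme, the Euler scheme, and the scheme of \cite{Stefanelli} converge to a ridge. Theorem \ref{thm:generic} shows that, for locally Lipschitz energies, this behavior is not generic.

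In view of this example, our existence proof does not discretize time. We work with germs of curves at $t=0$ and improve a tentative germ $u$ by minimizing
\begin{equation}\label{eq:intro}
x\mapsto\phi(x)+u'(t)\cdot(x-u(t))+\frac{r'(t)}{2r(t)}|x-u(t)|^2 .
\end{equation}
This is an Euler step of length $r/r'$, issued from a point on the backward tangent of $u$. The function $r$ is itself an unknown, and has to match the size of the correction that it produces. Each step confines the germ to a narrower well of the energy. The main point is that any nested family of wells has a common element. Once no narrower well exists, this element is a solution.

The paper is organized as follows. Section \ref{sec:prel} fixes notation and tools. Section \ref{sec:main} contains the statements, some examples, and a discussion of earlier work. The existence theorem is proved in Sections \ref{sec:wells}-\ref{sec:exist} and the results on schemes in Section \ref{sec:schemes}. Section \ref{sec:wass} gives an application in Wasserstein spaces.

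%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}

\subsection{Slopes and curves}
Let $\phi:\Rz^n\to(-\infty,\infty]$ and $x\in D(\phi):=\{\phi<\infty\}$. We set
\begin{gather*}
\slo(x):=\limsup_{y\to x}\frac{(\phi(x)-\phi(y))^+}{|x-y|},\\
\partial\phi(x):=\{\xi\ :\ \phi(y)\geq\phi(x)+\xi\cdot(y-x)+o(|y-x|)\ \text{as}\ y\to x\}.
\end{gather*}
Then $\slo(x)\leq|\xi|$ for all $\xi\in\partial\phi(x)$, and $\slo(x)=0$ if and only if $0\in\partial\phi(x)$. If $u$ and $\phi\circ u$ are differentiable at $t$, then $(\phi\circ u)'(t)=\xi\cdot u'(t)$ for all $\xi\in\partial\phi(u(t))$. At such times, the inclusion in \eqref{eq:ode} hence implies
\begin{equation}\label{eq:pointwise}
-(\phi\circ u)'=|u'|^p=\slo^q(u).
\end{equation}

\begin{definition}[Curve of maximal slope]
A locally absolutely continuous curve $u$ with $u'\in L^p_{\rm loc}$ is a \emph{curve of maximal slope} if $\phi\circ u$ is finite and nonincreasing and \eqref{eq:pointwise} holds almost everywhere.
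\end{definition}

If $\phi\circ u$ is absolutely continuous, this amounts to \eqref{eq:ede}, which is the definition used in \cite{Stefanelli}.

For continuous $\phi$, the {\it relaxed slope} $|\partial^-\phi|$ is the lower semicontinuous envelope of $\slo$. We call an absolutely continuous $u:[0,T]\to\Rz^n$ a {\it relaxed curve} if
\begin{equation}\label{eq:relaxed}
\phi(u(T))+\frac1p\int_0^T|u'|^p\dd s+\frac1q\int_0^T|\partial^-\phi|^q(u)\dd s\leq\phi(u(0)).
\end{equation}

\subsection{Definable sets}
Fix an o-minimal structure on the real field. This is a class of subsets of the spaces $\Rz^m$, called {\it definable}, which contains the semialgebraic sets, is closed under Boolean operations, products, and projections, and whose members in $\Rz$ are finite unions of points and intervals. A function is definable if the graph of its finite part is. We use the following facts from \cite{vdD}.
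\begin{itemize}
\item[(D1)] For all $k$, a definable set splits into finitely many $C^k$ cells, on which finitely many given definable functions are $C^k$. Definable functions of one variable are piecewise monotone. Definable families of nonempty sets have definable selections.
\item[(D2)] Definable maps do not increase dimension, and $\dim(\overline S\setminus S)<\dim S$ for $S\neq\emptyset$.
\item[(D3)] If a definable family of sets is fiberwise closed, the parameter space splits into finitely many definable pieces over which the family is relatively closed. The same holds for open sets and for continuous functions.
\end{itemize}

Let $\psi$ be definable, lower semicontinuous, and bounded below by an affine function, let $x\in D(\psi)$, and let $x_K$ be any minimizer of $\psi+K|\cdot-x|^2/2$. Then
\begin{equation}\label{eq:eulerslope}
K|x_K-x|\to|\partial\psi|(x)\quad\text{as}\ K\to\infty.
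\end{equation}
Indeed, it suffices to consider the nearest and the farthest minimizers. For these the limit exists by (D1), and it is identified by \cite[Thm.~3.1.4, Lem.~3.1.5]{AGS}.

\subsection{Hardy fields}\label{sec:hardy}
All germs are taken at $0^+$, and {\it eventually} means for all small $t>0$. By a {\it Hardy field} we mean a set of germs of $C^1$ functions which contains the identity $t$, is closed under differentiation and under composition with definable functions $\Rz^m\to\Rz$, and whose elements are eventually positive, negative, or zero. The definable germs form a Hardy field. By Zorn's Lemma we can fix a {\it maximal} one, denoted by $\HH$.

The ordered field $\HH$ is an elementary extension of the given structure \cite[Sec.~5]{DMM}. This means that a first-order statement about definable objects, with parameters $h\in\HH^\ell$, holds in $\HH$ if and only if it eventually holds in $\Rz$ with parameters $h(t)$. We call this property {\it transfer}. In particular, definable functions extend to $\HH$, and (D1)-(D2) hold there.

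A set $S\subset\HH^m$ which is definable with parameters $h$ is called {\it $\HH$-definable}, and $S_t\subset\Rz^m$ denotes the corresponding set with parameters $h(t)$. The same notation is used for maps. Cells are always chosen as fibers of cells in the joint variables $(h,x)$. Hence, a $C^k$ cell $S$ gives a $C^k$ manifold $\{(t,x):x\in S_t\}$ for small $t$, and smoothness of functions on $S$ is meant jointly in $(t,x)$. We write $\Pi_S(x)$ for the orthogonal projection onto the tangent space $T_xS$, $\nabla_S$ for the tangential gradient, and $\nu_S$ for the normal velocity of $S_t$. The latter is $\HH$-definable, with parameters $(h,h')$, and
\begin{equation}\label{eq:normal}
x'=\Pi_S(x)x'+\nu_S(x)\quad\forall x\in S.
\end{equation}

We write $a\preceq b$ if $|a|\leq C|b|$ for a real constant $C$, $a\asymp b$ if $a\preceq b\preceq a$, and $a\prec b$ if $a/b\to0$. For $a\neq0$ we set $a^\dagger:=a'/a$. Let $\II\subset\HH$ be the set of germs which are integrable near $0$, and write $\kappa>\II$ if $\kappa$ is positive and not integrable. Since the elements of $\HH$ are eventually monotone,
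\begin{gather}
a\preceq1\ \Rightarrow\ a'\in\II,\qquad\quad \iota\in\II,\ \kappa>\II\ \Rightarrow\ \iota\prec\kappa,\label{eq:H1}\\
a\prec b\ \Leftrightarrow\ a^\dagger-b^\dagger>\II\qquad\text{for}\ a,b>0.\label{eq:H2}
\end{gather}

Maximality is used only through the next lemma. A real curve $z$ in $\Rz^m$ is {\it nonoscillating} if, for every $\HH$-definable $Z\subset\HH^m$, either $z(t)\in Z_t$ eventually or $z(t)\notin Z_t$ eventually. It is {\it generic} if, in addition, the second case occurs whenever $\dim Z<m$. For $m=0$ these conditions are void.

\begin{lemma}[One more coordinate]\label{lem:rolle}
Let $F$ be an $\HH$-definable vector field on an open subset of $\HH^{m+1}$, with $F_t(y)$ continuous in $(t,y)$ and locally Lipschitz in $y$ for small $t$. Let $y=(z,r)$ be a real solution of $y'=F_t(y)$ near $0^+$, with $r$ scalar and $z$ generic. Then $y\in\HH^{m+1}$.
\end{lemma}

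\begin{proof}
We first check that $y$ is nonoscillating. By cell decomposition, it suffices to show that $r-g_t(z)$ eventually has constant sign for each $\HH$-definable $g$. The curve $z$ eventually lies in an open cell where $g$ is $C^1$ and over which the graph of $g$ is either outside or inside the domain of $F$. In the first case, $r-g_t(z)$ does not vanish. In the second, the derivative of $r-g_t(z)$ along $(1,F)$, evaluated on the graph, is an $\HH$-definable function of $z$. We may assume that it has constant sign on the cell. If it does not vanish, all crossings of the graph have the same orientation, so there is at most one. If it vanishes, the graph is invariant, and by uniqueness $y$ lies on it always or never.

Consider now the germs $g(h,y)$, with $g$ definable and $h\in\HH^\ell$. They eventually have constant sign. The curve $(h,y)$ eventually lies in a cell on which $g$ is $C^1$, so that the derivative of $g(h,y)$ is again of this form. These germs thus form a Hardy field containing $\HH$, which equals $\HH$ by maximality.
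\end{proof}

Taking $m=0$, we see that $\HH$ contains the primitives of its elements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\subsection{Assumptions}
We only ask that
\begin{gather}
\phi:\Rz^n\to[0,\infty]\ \text{is lower semicontinuous and definable},\label{eq:A1}\\
u^0\in D(\phi).\label{eq:A2}
\end{gather}
Any lower bound can replace $0$. Since the value $\infty$ is allowed, this includes energies on any closed definable subset of $\Rz^n$, regarded as a metric space.

\subsection{Existence and convergence results}

\begin{theorem}[Existence]\label{thm:exist}
Assume \eqref{eq:A1}-\eqref{eq:A2} and let $p>1$. There exist a curve of maximal slope $u:[0,\infty)\to\Rz^n$ with $u(0)=u^0$ and a closed, well-ordered (hence countable) set $J\subset[0,\infty)$ containing $0$, with the following properties.
\begin{itemize}
\item[(i)] Outside $J$, both $u$ and $\phi\circ u$ are $C^1$ and the inclusion \eqref{eq:ode} holds.
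\item[(ii)] The functions $\phi\circ u$ and $\slo\circ u$ are right continuous, and
$$\frac{{\rm d}^+}{{\rm d}t}\phi(u(t))=-\slo^q(u(t))\in[-\infty,0]\quad\text{for every}\ t\geq0.$$
\item[(iii)] Letting $j(s)\geq0$ be the downward jump of $\phi\circ u$ at $s$, for all $t\geq0$ one has
$$\phi(u(t))+\frac1p\int_0^t|u'|^p\dd s+\frac1q\int_0^t\slo^q(u)\dd s+\sum_{s\in J\cap(0,t]}j(s)=\phi(u^0).$$
\end{itemize}
In particular, \eqref{eq:ede} holds if $\phi$ is continuous on its sublevels.
\end{theorem}

We next ask whether these curves are found by time discretization. For $p=2$, $\tau>0$, and $u_0=u^0$, the Euler scheme, the scheme of \cite{Stefanelli}, and the projection scheme of \cite{DIL} respectively read
\begin{align}
u_i&\in\argmin_u\Big(\phi(u)+\frac{|u-u_{i-1}|^2}{2\tau}\Big),\label{eq:E}\\
u_i&\in\argmin_u\Big(\phi(u)+\frac{|u-u_{i-1}|^2}{2\tau}+\frac\tau2\slo^2(u)-\phi(u_{i-1})\Big),\label{eq:G}\\
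u_i&\in\argmin_u\big\{|u-u_{i-1}|\ :\ \phi(u)\leq\phi(u^0)-i\tau\big\}.\label{eq:P}
\end{align}
In $\Rz^2$, set $Q=x^2/2+y^2$, $A=1-x$, $B=y-x^2$, and
$$\phi_c:=Q+1-\min\{1,(cAB)^-\},\qquad u^0=(1,1).$$
This energy is semialgebraic, locally Lipschitz, and has compact sublevels. Near $u^0$, it is the minimum of two polynomials.

\begin{theorem}[Failure of the schemes]\label{thm:fail}
Let $|c|$ be small, with $c>0$ for \eqref{eq:E} and \eqref{eq:P}, and $c<0$ for \eqref{eq:G}. For small $\tau$ and $i\tau\leq1/2$, the iterates for $\phi_c$ are unique. As $\tau\to0$ they converge to an initial arc of $\bar u(t)=({\rm e}^{-t},{\rm e}^{-2t})$. No nontrivial arc of $\bar u$ can be parametrized as a curve of maximal slope of $\phi_c$.
\end{theorem}

The statement on \eqref{eq:P} disproves the conjecture in \cite[Rem.~3.8]{DIL}. The proof also shows that all the minimal values in \eqref{eq:G} are nonpositive. The a-posteriori convergence test of \cite[Thm.~3.1]{Stefanelli} is therefore passed, and lower semicontinuity of the slope cannot be dropped from that result.

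For locally Lipschitz energies, limits of \eqref{eq:E} are relaxed curves \cite[Chap.~3]{AGS}. So are the curves obtained from \eqref{eq:P}, after reparametrization \cite[Sec.~3]{DIL}, and the limits of discrete solutions passing the above test, by the argument of \cite[Sec.~4]{Stefanelli}. The next result applies to all of them. Let $X$ be the finite-dimensional space of the functions $P(x)/(1+|x|^2)^n$, where $P$ is a polynomial of degree at most $n$. These functions are smooth and bounded.

\begin{theorem}[Generic convergence]\label{thm:generic}
Let $\phi:\Rz^n\to[0,\infty)$ be definable and locally Lipschitz. There is a definable $X_0\subset X$ with $\dim X_0<\dim X$ such that, for all $\chi\in X\setminus X_0$ and $p>1$, every relaxed curve of $\phi+\chi$ is a curve of maximal slope.
\end{theorem}

Note that the exceptional set $X_0$ does not depend on the initial datum.

\subsection{An illustration}
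Let us see the functional \eqref{eq:intro} at work, starting from the constant germ $u=0$. For the energy \eqref{eq:ridge} the matching scale is $r=t$. The minimizer is $(t,-t)$, which leaves the ridge and is a curve of maximal slope.

For $\phi(x)=-|x|^a$ with $0<a\leq1$, the minimizers have norm $(a/r^\dagger)^{1/(2-a)}$. This is comparable to $r$ for $r=t^{1/(2-a)}$, and one obtains an exact solution, of norm $(a(2-a)t)^{1/(2-a)}$. In general one step is not enough, and the scales need not be powers. For the entropy $x\log x$ on $[0,\infty)$, the solution starting from $0$ behaves like $t|\log t|$.

Definability cannot be dropped from Theorem \ref{thm:exist}. The function $x\sin\log|x|$ is Lipschitz and has slope $1$ at the origin. As it takes positive values arbitrarily close to $0$ on both sides, every curve from $0$ with nonincreasing energy is constant. The jumps in (iii) are unavoidable as well, as shown by $\phi(x)=(1-x)^++1_{\{x<0\}}$ with $u^0=-1$. We do not claim that $J$ is discrete, and uniqueness fails already for $\phi(x)=(1-|x|)^+$.

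\subsection{Literature}
The existence theory under lower semicontinuity of the slope goes back to \cite{DMT,MST}, see \cite[Thm.~A]{GQ} for a recent formulation. The relaxed problem is treated in \cite{AGS} and, by means of limiting subdifferentials, in \cite{RS}. Steepest descent curves from almost every point are obtained in \cite{DS} for a class of regular quasiconvex functions.

For definable data, existence has been proved for the relaxed slope \cite{DIL}, and for sweeping and projection processes with Clarke or limiting normals \cite{BR,DD}. These notions allow motion along ridges. Unrelaxed solutions of projected dynamical systems are obtained in \cite{HBD} under Clarke regularity, which excludes concave kinks.

Recent papers on the gradient conjecture and on nonoscillation \cite{DJK,NO1,NO2} describe the asymptotics of a given trajectory. Our problem is to select one, and we do not use their results. A reduction to definable graphs of bounded slope, as in Subsection \ref{sec:coord}, also appears in \cite{NO1}.

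Several ingredients of our proof are classical. Lemma \ref{lem:rolle} is a version of the Rolle-type argument used to adjoin solutions of first-order equations to a Hardy field \cite{Rosenlicht}. Improving approximate solutions along a transfinite sequence of scales is a basic method of asymptotic differential algebra \cite{ADH}. The choice of a regular level in Subsection \ref{sec:traps} is the talweg argument behind Kurdyka's inequality \cite{Kurdyka,DD}. To our knowledge, the wells defined by \eqref{eq:intro} and their intersection property are new.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimization on germs}\label{sec:wells}

In this section and the next, points and scalars are taken in $\HH^n$ and $\HH$, unless they are said to be real. The letter $\iota$ stands for a positive element of $\II$, which may change between occurrences. For $K>0$ and $u\in D(\phi)$ we define
$$E(K,u,x):=\phi(x)-\phi(u)+u'\cdot(x-u)+\frac K2|x-u|^2.$$
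For fixed $u$, this is an $\HH$-definable function of $(K,x)$. By \eqref{eq:A1} and transfer, it has minimizers with respect to $x$.

\subsection{Wells}
A {\it scale} is an element $0<\rho\prec1$. By \eqref{eq:H2}, it fulfills $\rho^\dagger>\II$. We say that $u\in D(\phi)$ is {\it $\rho$-stable} if, for some $\iota$,
\begin{equation}\label{eq:stable}
E(\rho^\dagger,u,x)\geq-\iota\,(\rho^2+|x-u|^2)\quad\forall x\in\HH^n.
\end{equation}
In this case, we define the {\it well}
$$\WW(u,\rho):=\{v\ :\ v\ \text{is $\rho$-stable and}\ |v-u|\preceq\rho\}.$$
Clearly, $\WW(v,\rho)=\WW(u,\rho)$ for all $v\in\WW(u,\rho)$. Wells are in general not $\HH$-definable. By expanding the squares, for $u,v\in D(\phi)$ one finds
\begin{equation}\label{eq:cocycle}
E(\rho^\dagger,v,x)=E(\rho^\dagger,u,x)-E(\rho^\dagger,u,v)+\rho\Big(\frac{v-u}{\rho}\Big)'\cdot(x-v).
\end{equation}
If $|v-u|\preceq\rho$, the last term is bounded by $\iota\rho|x-v|$, owing to \eqref{eq:H1}. This is the reason for the coefficient $r'/r$ in \eqref{eq:intro}.

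\begin{lemma}\label{lem:wells}
Let $u$ be $\rho$-stable.
\begin{itemize}
\item[(a)] $v\in\WW(u,\rho)$ if and only if $|v-u|\preceq\rho$ and $E(\rho^\dagger,u,v)\leq\iota\rho^2$ for some $\iota$.
\item[(b)] If $v\in\WW(u,\rho)$ is $\sigma$-stable and $\sigma\prec\rho$, then $\WW(v,\sigma)\subset\WW(u,\rho)$.
\item[(c)] Given $\iota$ as in \eqref{eq:stable}, set $\eps:=(\int_0^t\iota)^{1/4}$, $\sigma:=\eps\rho$, and $\kappa:=\eps^\dagger$. Then $\kappa>\II$, $\eps^2\kappa\in\II$, and
\begin{equation}\label{eq:narrow}
E(\sigma^\dagger,u,x)\geq\frac\kappa3|x-u|^2-4\eps^2\kappa\sigma^2\quad\forall x.
\end{equation}
In particular, $u$ is $\sigma$-stable, with $\sigma\prec\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two conditions give the stability of $v$ by \eqref{eq:stable}-\eqref{eq:cocycle}. For the converse, take $x=u$ in \eqref{eq:cocycle}.

(b) As $\rho^\dagger<\sigma^\dagger$, each $x\in\WW(v,\sigma)$ fulfills $E(\rho^\dagger,v,x)\leq E(\sigma^\dagger,v,x)\leq\iota\sigma^2$. By (a), it belongs to $\WW(v,\rho)=\WW(u,\rho)$.

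(c) We have $\eps\prec1$, $\eps^2\kappa=\eps\eps'$, $\iota=4\eps^4\kappa$, and $\sigma^\dagger=\rho^\dagger+\kappa$. It now suffices to add $\kappa|x-u|^2/2$ to \eqref{eq:stable}.
\end{proof}

\subsection{The incremental step}

\begin{proposition}\label{prop:step}
Let $u$ be stable at some scale and $-u'\notin\partial\phi(u)$. There exist a scale $r$ and a minimizer $y$ of $E(r^\dagger,u,\cdot)$ such that $|y-u|\asymp r$ and $y$ is $r$-stable. Moreover, $r\prec\rho$ and $y\in\WW(u,\rho)$ for \emph{every} scale $\rho$ at which $u$ is stable.
\end{proposition}

\begin{proof}
For $K\geq1$, let $d(K)$ be the least distance from $u$ to a minimizer of $E(K,u,\cdot)$. The function $d$ is $\HH$-definable, nonincreasing, right continuous, and vanishes at infinity. The slope of $x\mapsto\phi(x)+u'\cdot x$ at $u$ is positive. By \eqref{eq:eulerslope} and transfer, there is $\ell>0$ with $d(K)\geq\ell/K$ for all large $K\in\HH$. Hence,
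$$b(K):=(1+1/K)\,d(K)$$
is positive and strictly decreasing, and $b(K)^\dagger\leq\ell^\dagger-K^\dagger+\iota$ for large $K$ by \eqref{eq:H2}. If $K\succ1/t+|\ell^\dagger|$, all three terms on the right-hand side are $\prec K$, since $K^\dagger/K=-(1/K)'\to0$. We can thus fix $K_1\geq1$ such that
\begin{equation}\label{eq:K1}
b(K)^\dagger<K\quad\forall K\geq K_1.
\end{equation}

Call $K\geq1$ {\it coarse} if $b(K)^\dagger-K>\II$. By \eqref{eq:K1}, coarse values are smaller than $K_1$. If $u$ is $\rho$-stable and $\sigma$ is as in Lemma \ref{lem:wells}(c), then \eqref{eq:narrow} and $E(\sigma^\dagger,u,u)=0$ give $d(\sigma^\dagger)\preceq\eps\sigma$. Therefore,
\begin{equation}\label{eq:coarse}
\sigma^\dagger\ \text{is coarse and}\ b(\sigma^\dagger)\prec\rho.
\end{equation}

For $r>0$ define $k(r):=\min\{K\geq1:b(K)\leq r\}$, so that $k(b(K))=K$. If $r<\tilde r$ and $k(\tilde r)\leq K<k(r)$, then
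$$r<b(K)\leq\frac{1+1/K}{1+1/k(\tilde r)}\,\tilde r.$$
Letting $K\uparrow k(r)$, we get $0\leq1/k(\tilde r)-1/k(r)\leq2(\tilde r-r)/r$. Together with (D3), this shows that the right-hand side of the real scalar equation
\begin{equation}\label{eq:scalar}
r'=k_t(r)\,r
\end{equation}
is continuous, and locally Lipschitz in $r>0$, for small $t$.

By \eqref{eq:K1}, the germ $b(K_1)$ is a strict subsolution of \eqref{eq:scalar}. For each coarse $K$, the germ $b(K)>b(K_1)$ is a strict supersolution, and coarse values exist by \eqref{eq:coarse}. Let $r_s$ be the solution issued from $b(K_1)$ at the real time $s>0$. These solutions exist up to a common time and increase as $s\downarrow0$. For each coarse $K$, they stay below $b(K)$ up to a time which is independent of $s$. Their limit $r$ solves \eqref{eq:scalar}, belongs to $\HH$ by Lemma \ref{lem:rolle}, and fulfills
\begin{equation}\label{eq:below}
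0<r\leq b(K)\quad\text{for all coarse}\ K.
\end{equation}
By \eqref{eq:coarse}, $r\prec\rho$ whenever $u$ is $\rho$-stable. In particular, $r$ is a scale.

Set $K:=r^\dagger=k(r)$, so that $b(K)\leq r$. If $b(K)\prec r$, then $K$ would be coarse by \eqref{eq:H2}, contradicting \eqref{eq:below}. Hence $d(K)\asymp r$. Let $y$ be a minimizer of $E(K,u,\cdot)$ at distance $d(K)$ from $u$. It is $r$-stable by \eqref{eq:cocycle}. Finally, if $u$ is $\rho$-stable, then $E(\rho^\dagger,u,y)\leq E(r^\dagger,u,y)\leq0$, and $y\in\WW(u,\rho)$ by Lemma \ref{lem:wells}(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersection of nested wells}\label{sec:nested}

The aim of this section is to prove the following compactness property.

\begin{proposition}\label{prop:nested}
Let the wells $\WW_\alpha=\WW(u_\alpha,\rho_\alpha)$ be indexed by a nonempty totally ordered set, with $\rho_\beta\prec\rho_\alpha$ and $\WW_\beta\subset\WW_\alpha$ for $\alpha<\beta$. Then $\bigcap_\alpha\WW_\alpha\neq\emptyset$.
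\end{proposition}

We may assume that there is no last index. We will construct a real curve which is trapped in all the wells, and then show that it belongs to $\HH^n$. To apply Lemma \ref{lem:rolle}, we need to parametrize this curve by generic coordinates and at most one more.

The sets
$$B_\alpha:=\{x\in\HH^n\ :\ |x-u_\alpha|\preceq\rho_\alpha\}\supset\WW_\alpha$$
are convex and nested. We repeatedly use that, if a finite union meets all members of a nested family, then so does one of its terms.

\subsection{Generic coordinates}\label{sec:coord}
Let $m$ be the least dimension of an $\HH$-definable set $S$ meeting all $B_\alpha$. Each $m$-plane is a graph over some coordinate $m$-plane, with slope bounded in terms of $n$ only. By decomposing $S$ accordingly and permuting the coordinates, we may assume that $S$ is the graph of a $C^2$ map $g$ on an open cell $\Omega\subset\HH^m$, with $|{\rm D}g|$ bounded by a real constant. Let $\pi$ be the projection onto the first $m$ coordinates. We claim that
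\begin{equation}\label{eq:generic}
\begin{gathered}
\text{each $\HH$-definable $Z\subset\HH^m$ contains or misses some $\pi B_\alpha$,}\\
\text{and it misses some $\pi B_\alpha$ if $\dim Z<m$.}
\end{gathered}
\end{equation}

This is trivial for $m=0$. Otherwise, suppose that $\dim Z<m$ and that $Z$ meets all $\pi B_\alpha$. By enlarging $Z$, we may assume that it is closed and contains $\partial\Omega$. Take $x\in S\cap B_\alpha$ and follow a segment from $\pi x$ towards a point of $Z\cap\pi B_\alpha$, until it first meets $Z$. The lift of this segment by $g$ has length $\preceq\rho_\alpha$ and ends in $\overline S\cap\pi^{-1}Z$. The latter set therefore meets all $B_\alpha$. By (D2) its dimension is less than $m$, a contradiction.

For a general $Z$, apply this to $\partial Z$. As $\pi B_\alpha$ is convex, it cannot meet both $Z$ and its complement without meeting $\partial Z$. This proves \eqref{eq:generic}.

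\subsection{Reduction to one normal variable}
We now show that some $\HH$-definable set of dimension at most $m+1$ meets all the wells.

For $a\in S$ and $r\geq0$, choose in a definable way a minimizer $w(a,r)$ of
$$w\mapsto\phi(a+w)+\nu_S(a)\cdot w\quad\text{on}\quad\{w\ :\ w\perp T_aS,\ |w|=r\},$$
whenever this function is finite somewhere. The set $M_0$ of all points $a+w(a,r)$ has dimension at most $m+1$.

Let $\alpha$ be so large that $B_\alpha$ misses $\overline S\setminus S$, and write $u=u_\alpha$ and $\rho=\rho_\alpha$. A point $a\in\overline S$ nearest to $u$ lies in $B_\alpha$, hence in $S$. Thus $w_0:=u-a$ is orthogonal to $T_aS$ and $|w_0|\preceq\rho$. Set $w_1:=w(a,|w_0|)$. Minimality and \eqref{eq:normal} give
$$\phi(a+w_1)-\phi(u)\leq-a'\cdot(w_1-w_0).$$
Since $|w_1|=|w_0|$, we also have $|w_1-w_0|^2=-2w_0\cdot(w_1-w_0)$. It follows that
$$E(\rho^\dagger,u,a+w_1)\leq(w_0'-\rho^\dagger w_0)\cdot(w_1-w_0)=\rho\Big(\frac{w_0}{\rho}\Big)'\cdot(w_1-w_0)\leq\iota\rho^2.$$
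By Lemma \ref{lem:wells}(a), $a+w_1\in M_0\cap\WW_\alpha$, as required.

Let now $M$ be an $\HH$-definable set of least dimension meeting all $\WW_\alpha$, so that
\begin{equation}\label{eq:dimM}
\dim M\leq m+1.
\end{equation}
We may assume that $M$ is a $C^3$ cell on which $\phi$ is finite and $C^3$. By (D2), after discarding an initial segment of indices we have
\begin{equation}\label{eq:frontier}
(\overline M\setminus M)\cap\WW_\alpha=\emptyset\quad\forall\alpha.
\end{equation}
We consider the real gradient flow of $\phi$ on the moving manifold $M_t$, namely
\begin{equation}\label{eq:flow}
y'=F_t(y),\qquad F:=\nu_M-\nabla_M\phi.
\end{equation}
For small $t$, the field $(1,F)$ is $C^1$ and tangent to $\{(t,x):x\in M_t\}$.

\subsection{Traps}\label{sec:traps}
Given $\alpha<\beta$, we construct a closed and bounded $\HH$-definable set $T$ with
\begin{equation}\label{eq:trap}
M\cap\WW_\beta\subset T\subset M\cap\WW_\alpha,
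\end{equation}
such that $T_t$ is forward invariant for \eqref{eq:flow} on some real interval $(0,t_T]$.

Write $u=u_\beta$ and $\rho=\rho_\alpha$, so that $\WW_\alpha=\WW(u,\rho)$. Enlarge $\iota$ in \eqref{eq:stable} so that $\iota\geq(\rho_\beta/\rho)'$, and take $\eps$, $\sigma$, $\kappa$ from Lemma \ref{lem:wells}(c). Then $\rho_\beta\leq\eps^4\rho\prec\sigma$. Define
$$\Theta(x):=\frac{E(\sigma^\dagger,u,x)}{\kappa\sigma^2},\qquad\xi(x):=\frac{x-u}{\sigma},\qquad G(x):=\sigma\nabla_M\Theta(x).$$
If $\Theta(x)\leq1$, then $|\xi(x)|\leq2$ by \eqref{eq:narrow}, and $E(\rho^\dagger,u,x)\leq\kappa\sigma^2=\eps^2\kappa\rho^2$. Hence $x\in\WW_\alpha$. If instead $x\in\WW_\beta$, then $E(\sigma^\dagger,u,x)\leq E(\rho_\beta^\dagger,u,x)\leq\iota\rho_\beta^2$, so that $\Theta(x)<1/2$. For each $\theta\in\HH$ with $1/2\leq\theta\leq1$, the set
$$T:=\{x\in M\ :\ \Theta(x)\leq\theta\}$$
thus fulfills \eqref{eq:trap}. It is closed, by the lower semicontinuity of $\phi$ and \eqref{eq:frontier}.

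We claim that $\theta$ can be chosen so that
\begin{equation}\label{eq:level}
|G(x)|\succeq1\quad\text{for all}\ x\in M\ \text{with}\ \Theta(x)=\theta.
\end{equation}
This is clear if some level is empty. Otherwise, since the levels are closed and bounded, we can select in a definable way a minimizer $x_\theta$ of $|G|$ on each of them. By (D1), there is an interval of length $\succeq1$ on which all components of $\theta\mapsto\xi(x_\theta)$ are $C^1$ and monotone. These components are bounded by $2$. The Mean Value Theorem, applied to their sum with suitable signs, gives a $\theta$ at which $|{\rm d}\xi(x_\theta)/{\rm d}\theta|\preceq1$. Differentiating $\Theta(x_\theta)=\theta$ we get $G(x_\theta)\cdot{\rm d}\xi(x_\theta)/{\rm d}\theta=1$, and \eqref{eq:level} follows.

Fix this $\theta$. Let $\dot\Theta$ be the derivative of $\Theta_t(x)$ along $(1,F)$, which is an $\HH$-definable function on $M$. Take $x\in M$ with $\Theta(x)=\theta$, and write $\xi=\xi(x)$ and $G=G(x)$. From $x'=u'+\sigma^\dagger(x-u)+\sigma\xi'$ and \eqref{eq:normal} we obtain
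$$F(x)-x'=-\nabla_M\phi(x)-\Pi_M(x)x'=-\sigma\big(\kappa G+\Pi_M(x)\xi'\big).$$
The derivative of $\Theta$ along $(1,x')$ equals $\theta'$. Therefore,
$$\dot\Theta(x)-\theta'=\nabla_M\Theta(x)\cdot(F(x)-x')=-\kappa|G|^2-G\cdot\xi'<0,$$
where we used $|\xi'|\in\II$, $\kappa>\II$, and \eqref{eq:level}.

By transfer, for all small real $t$ this strict inequality holds on the whole level $\{x\in M_t:\Theta_t(x)=\theta(t)\}$. By (D3), we can take $t_T$ so small that the sets $\{(t,x):s\leq t\leq t_T,\ x\in T_t\}$ are compact for all $s>0$. A solution of \eqref{eq:flow} starting in $T_s$ at time $s$ hence exists and remains in $T_t$ up to time $t_T$.

\subsection{Conclusion of the proof}
Choose a trap for each pair $\alpha<\beta$ and single out one of them, say $T^0$, with time $t_0$. We may assume that $t_T\leq t_0$ for all traps. Let $\mathcal U$ be the set of solutions of \eqref{eq:flow} on $(0,t_0]$ lying in $T^0$. By the Ascoli-Arzel\`a Theorem, $\mathcal U$ is compact for locally uniform convergence. For each trap $T$, the solutions lying in $T$ on $(0,t_T]$ form a closed subset $\mathcal U_T\subset\mathcal U$.

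By \eqref{eq:trap}, finitely many traps, $T^0$ included, have a common point $x\in\HH^n$. The solutions issued from $x(s)$ at time $s$ stay in these traps. Along a sequence $s\downarrow0$, they converge to a common element of the corresponding sets $\mathcal U_T$. By compactness, there is a real solution $y$ belonging to all $\mathcal U_T$.

Each $B_\alpha$ contains a trap, and inclusions between $\HH$-definable sets transfer. Hence, \eqref{eq:generic} shows that $z:=\pi y$ is generic. It also shows that the cell $\pi M$ is open. By \eqref{eq:dimM}, the cell $M$ is thus a graph over an open set, in the first $m$ coordinates and at most one other coordinate. Write \eqref{eq:flow} in these coordinates, adding the equation $r'=0$ if $\dim M=m$. Lemma \ref{lem:rolle} gives $y\in\HH^n$. As an element of $\HH^n$, $y$ belongs to all traps, and hence to all $\WW_\alpha$. This proves Proposition \ref{prop:nested}.

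%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of curves of maximal slope}\label{sec:exist}

We can now prove Theorem \ref{thm:exist}.

\subsection{Solutions in the Hardy field}

\begin{proposition}\label{prop:solution}
Every well contains an element $v$ with $-v'\in\partial\phi(v)$.
\end{proposition}

\begin{proof}
Consider the pairs $(u,\rho)$ such that $u$ is $\rho$-stable, and set $(u,\rho)<(y,r)$ if $r\prec\rho$ and $y\in\WW(u,\rho)$. By Lemma \ref{lem:wells}(b), this is a strict partial order along which wells decrease. Take a maximal chain through a pair defining the given well. By Proposition \ref{prop:nested}, its wells have a common element $v$. If $-v'\notin\partial\phi(v)$, Proposition \ref{prop:step} gives a pair which is larger than all members of the chain, a contradiction.
\end{proof}

\subsection{The initial condition}\label{sec:initial}
Let $u^0\in D(\phi)$ be real and $\lambda:=\slo(u^0)$. If $\lambda=0$, the constant curve has all the required properties. Assume then that $\lambda\in(0,\infty]$.

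As $\phi\geq0$ and $t^{-1/2}\in\II$, the constant germ $u^0$ is $t^{1/4}$-stable. Let $y$ and $r$ be given by Proposition \ref{prop:step} and set $K:=r^\dagger$. As $t\to0$ we have $K\to\infty$ and $y\to u^0$, and \eqref{eq:eulerslope} gives $K|y-u^0|\to\lambda$. Moreover, $K|y-u^0|^2\leq2(\phi(u^0)-\phi(y))$. By lower semicontinuity and $|y-u^0|\asymp r$, this implies $Kr^2\to0$.

By Lemma \ref{lem:wells}(c), $y$ is $\sigma$-stable for some $\sigma\prec r$. Proposition \ref{prop:solution} provides $v\in\WW(y,\sigma)\subset\WW(y,r)$ with $-v'\in\partial\phi(v)$. In particular, $|v-u^0|/|y-u^0|\to1$. In the identity
$$v'=K(v-u^0)+r\Big(\frac{v-u^0}{r}\Big)',$$
the last term is $\prec Kr$. Hence $|v'|\asymp Kr$ and $|v'|\to\lambda$. Testing the $r$-stability of $v$ with $x=u^0$, we get $\phi(v)\leq\phi(u^0)+CKr^2$ for a real $C$. By lower semicontinuity, $\phi(v)\to\phi(u^0)$.

We now return to real time. For some $\delta>0$, the functions $v$ and $\phi\circ v$ are continuous on $[0,\delta]$ and $C^1$ on $(0,\delta]$, with $v(0)=u^0$. By transfer and \eqref{eq:pointwise}, on $(0,\delta]$ we have
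$$-v'\in\partial\phi(v),\qquad-(\phi\circ v)'=|v'|^2=\slo^2(v),\qquad\inf|v'|>0.$$
In particular, $|v'|^2$ is integrable, and so is $|v'|^{2-q}$. Define $u$ by
$$u\Big(\int_0^s|v'|^{2-q}\Big):=v(s).$$
Then $|u'|^{p-2}u'=v'$ at corresponding times. Thus $u$ solves \eqref{eq:ode} and fulfills \eqref{eq:ede} on a nontrivial closed interval, and $\slo(u(t))\to\slo(u^0)$ as $t\downarrow0$.

\subsection{Continuation}
We concatenate such arcs by transfinite recursion, starting from $t_0=0$. Assume that $u$ is absolutely continuous and fulfills (iii) on $[0,t_\alpha]$. If $\slo(u(t_\alpha))=0$, we continue by the constant curve and stop. Otherwise, Subsection \ref{sec:initial} extends $u$ up to some $t_{\alpha+1}>t_\alpha$.

At a limit ordinal, set $t_\alpha:=\sup_{\beta<\alpha}t_\beta$ and stop if $t_\alpha=\infty$. If not, the bound $\int_0^{t_\alpha}|u'|^p\leq\phi(u^0)$ shows that $u$ has an absolutely continuous extension to $[0,t_\alpha]$. By lower semicontinuity, $u(t_\alpha)\in D(\phi)$ and the energy can only jump downwards. Hence, (iii) holds at $t_\alpha$ as well.

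A well-ordered set of reals is countable, so that the recursion stops with $u$ defined on $[0,\infty)$. Let $J$ be the set of the finite times $t_\alpha$. Properties (i) and (iii) hold by construction, and so does the right continuity in (ii). The formula for the right derivative then follows from \eqref{eq:pointwise}. Theorem \ref{thm:exist} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of minimizing movements}\label{sec:schemes}

All objects are real from now on.

\subsection{Proof of Theorem \ref{thm:fail}}
We show that the iterates for $\phi_c$ coincide with those for $Q$, which we denote by $z_i=(x_i,y_i)$. Below, $1\leq i\leq1/(2\tau)$ and $C$ stands for absolute constants.

The Euler scheme for $Q$ with steps $\tau_j\in[\tau/6,\tau]$ gives
$$x_i=\prod_{j\leq i}\frac1{1+\tau_j},\qquad\frac{y_i}{x_i^2}=\prod_{j\leq i}\Big(1+\frac{\tau_j^2}{1+2\tau_j}\Big),$$
whereas scheme \eqref{eq:G} gives
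$$x_i=(1+\tau+\tau^2)^{-i},\qquad\frac{y_i}{x_i^2}=\frac{(1+\tau+\tau^2)^{2i}}{(1+2\tau+4\tau^2)^i}=\big(1-\tau^2+O(\tau^3)\big)^i.$$
In both cases, with the sign of $c$ as in the statement,
\begin{equation}\label{eq:offset}
\frac{i\tau}{C}\leq A(z_i)\leq Ci\tau,\qquad\frac{i\tau^2}{C}\leq|B(z_i)|\leq Ci\tau^2,\qquad cA(z_i)B(z_i)>0.
\end{equation}

Let $I_c$ and $I_0$ be the functionals minimized at step $i$, starting from $z_{i-1}$, for $\phi_c$ and for $\phi_0=Q+1$. They agree on the open set $\{cAB>0\}$, which contains $z_i$. Letting $r=|z-z_i|$, we have $I_0(z)\geq I_0(z_i)+r^2/(2\tau)$. For small $\tau$, the distance term rules out minimizers with $|z|>4$. For small $|c|$, one has $\phi_c=1+\min\{Q,Q+cAB\}$ on $\{|z|<5\}$.

Take $z$ with $|z|\leq4$ and $cA(z)B(z)\leq0$. Then $A$ or $B$ vanishes on the segment from $z_i$ to $z$, so that $r\geq i\tau^2/C$ by \eqref{eq:offset}. This yields
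$$|B(z)|\leq Cr,\qquad|A(z)|+\tau\leq Cr/\tau.$$
Since $\nabla Q\cdot\nabla(AB)=(2-3x)B$, we also have
$$|\partial\phi_c|^2(z)\geq|\nabla(Q+cAB)(z)|^2\geq|\nabla Q(z)|^2-C|c|\,|B(z)|.$$
For both schemes, it follows that
$$I_c(z)\geq I_0(z)-C|c|\big(|A(z)|+\tau\big)|B(z)|\geq I_c(z_i)+\Big(\frac12-C|c|\Big)\frac{r^2}{\tau}.$$
For small $|c|$, the point $z_i$ is thus the unique minimizer of $I_c$. This identifies the iterates of \eqref{eq:E} and \eqref{eq:G}. The minimal values in \eqref{eq:G} are those for $Q$. They are nonpositive, since a term $\lambda v^2/2$ of $Q(z_{i-1})$ contributes $-\lambda^3\tau^2v^2/(2+2\lambda\tau+2\lambda^2\tau^2)$.

Let now $z_i$ solve \eqref{eq:P} for $Q$. Then $z_{i-1}-z_i=\tau_i\nabla Q(z_i)$ for some $\tau_i>0$, and convexity gives
$$\tau_i|\nabla Q(z_i)|^2\leq\tau\leq\tau_i|\nabla Q(z_i)|\,|\nabla Q(z_{i-1})|.$$
As $2\leq|\nabla Q|^2\leq6$ on $\{1\leq Q\leq3/2\}$, we get $\tau_i\in[\tau/6,\tau/2]$. By the above, $z_i$ is the unique minimizer of $\phi_c+|\cdot-z_{i-1}|^2/(2\tau_i)$. It is therefore the unique point of $\{\phi_c\leq\phi_c(z_i)\}$ nearest to $z_{i-1}$, and $\phi_c(z_i)=\phi_c(u^0)-i\tau$.

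In all three cases the iterates converge to an initial arc of $\bar u$, which lies in $\{B=0\}$. Along this arc, $\phi_c$ decreases at rate $|\nabla Q|$ per unit length. However, $\nabla Q\cdot\nabla B=0$ there, so that
$$|\partial\phi_c|^2\geq|\nabla Q|^2+c^2A^2|\nabla B|^2>|\nabla Q|^2\quad\text{at}\ \bar u(t)\ \text{for all}\ t>0.$$
This concludes the proof.

\subsection{Proof of Theorem \ref{thm:generic}}
Let $\partial_\ell\phi$ be the limiting subdifferential, whose graph is the closure of the graph of $\partial\phi$. We use two known facts. First, $\Rz^n$ splits into finitely many $C^{n+3}$ cells $M$, on which $\phi$ is $C^{n+3}$ and
\begin{equation}\label{eq:projection}
\Pi_M(x)\zeta=\nabla_M\phi(x)\quad\forall x\in M,\ \zeta\in\partial_\ell\phi(x),
\end{equation}
see \cite{BDLS}. Secondly, for every locally Lipschitz $\Phi$, the relaxed slope $|\partial^-\Phi|(x)$ is the least norm of an element of $\partial_\ell\Phi(x)$, see \cite[Sec.~4]{DIL}.

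By \eqref{eq:projection}, the graph of $\partial\phi$ has dimension at most $n$. By (D2), the set
$$Z:={\rm graph}\,\partial_\ell\phi\setminus{\rm graph}\,\partial\phi$$
has dimension at most $n-1$. Split it into $C^{n+3}$ cells. Let $X_0$ consist of those $\chi\in X$ for which one of the following holds.
\begin{itemize}
\item[(a)] $\zeta+\nabla\chi(x)=0$ for some $(x,\zeta)\in Z$.
\item[(b)] There is a $C^n$ curve $(x(s),\zeta(s))$ in a cell of $Z$ with $x'(0)\neq0$, such that $x'+\zeta+\nabla\chi(x)$ vanishes at $s=0$ together with its first $n-1$ derivatives.
\end{itemize}
The space $X$ realizes all $n$-jets at each point. Hence, (a) imposes $n$ independent affine conditions on $\chi$, depending on at most $n-1$ parameters.

Condition (b) involves only the $n$-jet of the curve. These jets form a definable set of dimension at most $(n+1)(n-1)=n^2-1$. For a fixed jet, (b) consists of $n^2$ affine conditions on $\chi$, and these are independent. Indeed, if $P$ is a homogeneous polynomial of degree $j+1\leq n$, then
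$$\nabla P(x(s)-x(0))=s^j\nabla P(x'(0))+o(s^j),$$
and $\nabla P(x'(0))$ can be any vector. We conclude that $X_0$ is definable and $\dim X_0<\dim X$.

Let $\chi\notin X_0$ and let $u$ be a relaxed curve of $\Phi:=\phi+\chi$. On each cell $M$, set $Y:=-\nabla_M\Phi$. For almost all $t$ with $u(t)\in M$, the vector $u'$ is tangent to $M$ and $(\Phi\circ u)'=-Y(u)\cdot u'$. Let $\xi$ be an element of least norm in $\partial_\ell\Phi(u)=\partial_\ell\phi(u)+\nabla\chi(u)$. By \eqref{eq:projection}, its tangential part is $-Y(u)$. Inequality \eqref{eq:relaxed} reads
$$\int_0^T\Big(\frac1p|u'|^p+\frac1q|\xi|^q-Y(u)\cdot u'\Big)\dd s\leq0.$$
By Young's inequality, $\xi=-Y(u)=-|u'|^{p-2}u'$ almost everywhere. In view of \eqref{eq:pointwise}, it remains to check that $\xi\in\partial\Phi(u)$ almost everywhere.

Assume the contrary and set $\zeta:=-Y-\nabla\chi$. On a set of times of positive measure, $u$ lies in one cell $M$ and $(u,\zeta(u))$ lies in one cell $Z'$ of $Z$. As (a) fails, $Y(u)\neq0$ at these times. By localizing, we may assume that $Z'$ is the zero set of a submersion $h$. Define $H(x):=h(x,\zeta(x))$ for $x\in M$.

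If a $C^1$ function on $M$ vanishes along $u$ at almost all of these times, so does its derivative in the direction $Y$, for $u'$ is a positive multiple of $Y(u)$. By iterating, we find $x_0\in M$ at which $H,YH,\dots,Y^nH$ all vanish. Let $x(s)$ be the integral curve of $Y$ through $x_0$. Then $(x(s),\zeta(x(s)))$ has the same $n$-jet as a curve in $Z'$. Moreover, $x'(0)\neq0$ and $x'+\zeta(x)+\nabla\chi(x)=0$. Hence (b) holds, a contradiction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application in Wasserstein spaces}\label{sec:wass}

Let $(\mathcal P_p(\Rz^n),W_p)$ be the space of probability measures with finite $p$-th moment, endowed with the $p$-Wasserstein distance. The flow of the potential energy
$$\mathcal V(\mu):=\int_{\Rz^n}V\dd\mu$$
is studied in \cite{AGS} for semiconvex $V$ and in \cite[Sec.~8]{Stefanelli} for periodic $V$ of class $C^3$. Theorem \ref{thm:exist} allows potentials with both convex and concave kinks. We write $\partial^\circ V(x)$ for the element of least norm of the closed convex set $\partial V(x)$, when this is not empty.

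\begin{proposition}
Let $V:\Rz^n\to[0,\infty)$ be definable and Lipschitz, $p>1$, $T>0$, and $\mu^0\in\mathcal P_p(\Rz^n)$. There is a Lipschitz curve $\mu:[0,T]\to\mathcal P_p(\Rz^n)$ starting from $\mu^0$ which fulfills the identity \eqref{eq:ede} for $\mathcal V$, with the metric derivative and the local slope given by $W_p$. For almost all $t$, the measure $\mu_t$ is concentrated on $\{\partial V\neq\emptyset\}$, and
$$\partial_t\mu-{\rm div}\big(\mu\,|\partial^\circ V|^{q-2}\partial^\circ V\big)=0\quad\text{in}\ \mathcal D'(\Rz^n\times(0,T)).$$
\end{proposition}

\begin{proof}
Let $L$ be the Lipschitz constant of $V$. The $L^{q-1}$-Lipschitz curves on $[0,T]$ with $\partial V(u)\neq\emptyset$ and $|u'|^{p-2}u'=-\partial^\circ V(u)$ almost everywhere form a Borel subset of $C([0,T];\Rz^n)$. All of them fulfill \eqref{eq:ede}. By Theorem \ref{thm:exist} and \eqref{eq:pointwise}, one of them starts from each point. The Jankov-von Neumann Theorem \cite[Thm.~18.1]{Kechris} gives a $\mu^0$-measurable selection $x\mapsto u_x$ of such curves, with $u_x(0)=x$. Let $\mu_t$ be the image of $\mu^0$ under $x\mapsto u_x(t)$. Then the transport equation holds, and $|\mu'|^p\leq\int|u_x'|^p\dd\mu^0$ almost everywhere.

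Set $g_r(x):=\sup_{0<|y-x|\leq r}(V(x)-V(y))^+/|x-y|$. For all $x$ and $y$,
$$V(x)-V(y)\leq g_r(x)|x-y|+Lr^{1-p}|x-y|^p.$$
Integrating against optimal plans, we get $|\partial\mathcal V|(\mu_t)\leq\|g_r\|_{L^q(\mu_t)}$. Letting $r\to0$ gives $|\partial\mathcal V|^q(\mu_t)\leq\int|\partial V|^q\dd\mu_t$.

By integrating \eqref{eq:ede} for $u_x$ with respect to $\mu^0$, we hence obtain \eqref{eq:ede} for $\mathcal V$ with $\leq$ in place of equality. As $\mathcal V\circ\mu$ is Lipschitz, the converse inequality follows from $-(\mathcal V\circ\mu)'\leq|\partial\mathcal V|(\mu)\,|\mu'|$, which holds almost everywhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
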